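\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Naturals}{\mathbb N}
\newcommand{\Integers}{\mathbb Z}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\E}[1]{\operatorname{E}[#1]}
\newcommand{\Prv}[1]{\operatorname{Pr}[#1]}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Maximum R\'enyi Entropy Rate: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Short proofs are given of the theorems of Bunte and Lapidoth on the
  largest R\'enyi entropy rate under a cost constraint and under
  autocovariance constraints. Orders above one are handled by bounding
  the height and the support of a density, and orders below one by
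  mixing memoryless processes. In each range the same process serves
  all orders, and below one it attains the supremum.
\end{abstract}

\section{Introduction}

Bunte and Lapidoth \cite{BL} determined how large the R\'enyi entropy
rate of a stochastic process (SP) $\{Z_k\}$ can be when
\begin{equation}
  \label{eq:cost}
  \Prv{Z_k\in\set{S}}=1, \quad \E{r(Z_k)}\le\Gamma, \quad k\in\Integers.
\end{equation}
Here the set $\set{S}\subseteq\Reals$ and the cost
$r\colon\set{S}\to\Reals$ are measurable, $\Gamma$ is real, and the
expectation may equal $-\infty$. They also solved the R\'enyi version
of Burg's problem \cite[Section~12.6]{CT}, in which a one-sided SP
$\{X_i\}$ is required to satisfy
\begin{equation}
  \label{eq:burg}
  \E{X_iX_{i+k}}=\kappa_k, \quad
  \bigl(i\in\Naturals,\; k\in\{0,\ldots,p\}\bigr).
\end{equation}
We reprove these results without using any of the auxiliary results
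of~\cite{BL}.

We first fix notation. Logarithms are natural, $\card{\set{A}}$ is the
Lebesgue measure (``volume'') of $\set{A}$, and
$X_i^j=(X_i,\ldots,X_j)$. A density $f$ on $\Reals^m$ has Shannon
entropy $h(f)=-\int f\log f$, provided that the integral exists in
$[-\infty,\infty]$. For an order $\alpha>0$, $\alpha\ne1$, its R\'enyi
entropy is
\begin{equation*}
  h_\alpha(f)=\frac{1}{1-\alpha}\log\int f^\alpha(\mathbf x)\dd\mathbf x.
\end{equation*}
The entropies of a random vector are those of its density. An SP whose
tuples have densities has the R\'enyi rate
\begin{equation*}
  h_\alpha(\{Z_k\})=\lim_{m\to\infty}\frac1m h_\alpha(Z_1^m)
\end{equation*}
if this limit exists. As in \cite{BL}, the value $+\infty$ is allowed.

The proofs in \cite{BL} are the only earlier ones that we know of, and
we borrow several ideas from them: independent blocks that are uniform
on typical sequences, the standard random shift that makes such blocks
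stationary, a rare but expensive component when $\alpha<1$, and
filtered white noise for~\eqref{eq:burg}. The simplification has three
sources.
\begin{enumerate}
\item We truncate a \emph{set} after the blocklength has been chosen,
  instead of truncating a \emph{density} beforehand. No entropy or
  expected cost then has to be approximated.
\item We never compute the R\'enyi entropy of the shifted process. It
  is squeezed between two quantities that do not involve $\alpha$.
\item For $\alpha<1$ we choose the component once, instead of once per
  block. Blocks, shifts, typicality, and Shannon entropy then all drop
  out.
\end{enumerate}

That a single component can dictate the R\'enyi rate of a nonergodic
source is familiar from the work of Rached, Alajaji, and Campbell on
reducible Markov chains \cite{RAC}; bounds for general mixtures are in
\cite{ST}. Scale mixtures, like the one in
Section~\ref{sec:burg}, also arise when R\'enyi entropy is maximized
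in a fixed dimension \cite{JV}. For the existence of the R\'enyi rate
and its behavior near $\alpha=1$, see \cite{WLXH}.

\section{Main Results}

The four statements below contain, in this order, Theorem~2, Theorem~3,
Proposition~5, and Theorem~6 of \cite{BL}. The first two are proved in
Section~\ref{sec:cost} and the last two in Section~\ref{sec:burg}.

\subsection{Max R\'enyi Rate under the Cost Constraint~\eqref{eq:cost}}

The cost of a density $f$ on $\set{S}$ is $\int fr$. Write
$h^\star(\Gamma)$ for the supremum of $h(f)$ over the densities on
$\set{S}$ of cost at most $\Gamma$, with $\sup\emptyset=-\infty$. The
standing hypothesis of \cite{BL} is that some $\Gamma_0\in\Reals$
satisfies
\begin{equation}
  \label{eq:hyp}
  -\infty<h^\star(\Gamma')<\infty, \quad \Gamma'\ge\Gamma_0.
\end{equation}
In particular, we can fix a density $f_0$ on $\set{S}$ of cost at most
$\Gamma_0$ with $h(f_0)>-\infty$.

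For $\alpha>1$, Jensen's inequality and the subadditivity of Shannon
entropy show that \eqref{eq:cost} implies\footnote{The Shannon
  entropies exist in $[-\infty,\infty)$. If the positive part of
  $-g\log g$ were not integrable for some marginal density $g$, then
  conditioning on $\{g\le1\}$ would give a density of entropy
  $+\infty$ and of cost below $+\infty$, contrary to~\eqref{eq:hyp}.}
\begin{equation}
  \label{eq:converse}
  h_\alpha(Z_1^m)\le h(Z_1^m)\le\sum_{k=1}^m h(Z_k)\le m\,h^\star(\Gamma).
\end{equation}
The next theorem thus identifies the supremum of the rate as
$h^\star(\Gamma)$.

\begin{theorem}[Orders above One]
  \label{thm:big}
  Assume \eqref{eq:hyp}, and let $\Gamma>\Gamma_0$ and $\eps>0$. Some
  stationary SP satisfying \eqref{eq:cost} has, for all $\alpha>1$
  simultaneously, a R\'enyi rate that exists and is larger than
  $h^\star(\Gamma)-\eps$.
\end{theorem}

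No SP with values in $\set{S}$ has a rate above $\log\card{\set{S}}$;
see \eqref{eq:sandwich} below. For $\alpha<1$ it is shown in \cite{BL}
that this bound can be approached. It is no harder to attain it.

\begin{theorem}[Orders below One]
  \label{thm:small}
  Assume \eqref{eq:hyp}, and let $\Gamma>\Gamma_0$. Some stationary SP
  satisfying \eqref{eq:cost} has R\'enyi rate
  $\log\card{\set{S}}\in(-\infty,+\infty]$ for all $\alpha\in(0,1)$.
\end{theorem}

\subsection{Max R\'enyi Rate under Burg's Constraints~\eqref{eq:burg}}

Call an SP \emph{white} if it is stationary, centered, and has
uncorrelated components.

\begin{proposition}[White Processes]
  \label{prop:white}
  Let $\sigma,\eps>0$.
  \begin{enumerate}
  \item Some white SP of variance $\sigma^2$ has a R\'enyi rate larger
    than $\frac12\log(2\pi e\sigma^2)-\eps$ for all $\alpha>1$.
  \item Some white SP of variance $\sigma^2$ has R\'enyi rate
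    $+\infty$ for all $\alpha\in(0,1)$.
  \end{enumerate}
\end{proposition}

Suppose now that the matrix $(\kappa_{|i-j|})_{i,j=0}^p$ is positive
definite. We recall the definition of the associated \emph{$p$-th
  order Gauss-Markov process} \cite[Section~12.6]{CT}. It is the
centered stationary Gaussian SP $\{G_i\}$ that satisfies
\eqref{eq:burg} and
\begin{equation}
  \label{eq:AR}
  G_i=\sum_{k=1}^p a_kG_{i-k}+\sigma N_i, \quad i>p,
\end{equation}
where $N_i$ is standard Gaussian and independent of $G_1^{i-1}$, and
where $a_1,\ldots,a_p$ and $\sigma>0$ solve the Yule-Walker
equations. Its Shannon rate is $\frac12\log(2\pi e\sigma^2)$.

\begin{theorem}
  \label{thm:burg}
  For $\alpha>1$, the R\'enyi rates of the SPs satisfying
  \eqref{eq:burg} have the Shannon rate of $\{G_i\}$ as their
  supremum. For $\alpha\in(0,1)$, one such SP has R\'enyi
  rate~$+\infty$.
\end{theorem}

\section{Preliminaries}

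\subsection{Height and Support}

If a density $f$ is bounded by $\mathsf M\le\infty$ and vanishes
outside $\set{B}$, then for every order $\alpha$
\begin{equation}
  \label{eq:sandwich}
  -\log\mathsf M\le h_\alpha(f)\le\log\card{\set{B}}.
\end{equation}
To verify these standard bounds, let $X\sim f$. Then $e^{h_\alpha(f)}$
is the power mean of $1/f(X)$ with exponent $1-\alpha<1$. It is
therefore at least $1/\mathsf M$ and at most
$\E{1/f(X)}\le\card{\set{B}}$.

\subsection{Uniform Blocks}

Let $\set{A}\subset\Reals^n$ be bounded and of positive volume. Draw
the blocks $Y_{(j-1)n+1}^{jn}$, $j\in\Integers$, independently and
uniformly from $\set{A}$. Independently of them, draw $T$ uniformly
from $\{0,\ldots,n-1\}$. We call $Z_k=Y_{k+T}$ the \emph{block
  process} of $\set{A}$. It is stationary, because a unit shift
replaces $T$ by $T+1$, and shifting $\{Y_k\}$ by $n$ does not change
its law.

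\begin{lemma}
  \label{lem:block}
  For every order, the block process of $\set{A}$ has R\'enyi rate
  $\frac1n\log\card{\set{A}}$.
\end{lemma}

\begin{proof}
  Choose an interval $\set{I}$ of finite length $\ell\ge1$ with
  $\set{A}\subseteq\set{I}^n$. Let $m>n$ and $\nu=\lceil m/n\rceil$,
  and consider $Y_{t+1}^{t+m}$ for a fixed $t\in\{0,\ldots,n-1\}$.

  This tuple results from Blocks $1,\ldots,\nu+1$ by deleting at most
  $2n$ coordinates. Integrating them out shows that its density is at
  most $\ell^{2n}\card{\set{A}}^{-(\nu+1)}$. The same tuple consists
  of Blocks $2,\ldots,\nu-1$ and at most $2n$ further coordinates, so
  it lies in a set of volume at most
  $\ell^{2n}\card{\set{A}}^{\nu-2}$.

  The density of $Z_1^m$ is the average of these $n$ densities.
  Averaging preserves the bound on the height and multiplies the bound
  on the volume by at most $n$. Hence, by \eqref{eq:sandwich},
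  \begin{equation*}
    (\nu+1)\log\card{\set{A}}-\log\ell^{2n}
    \;\le\; h_\alpha(Z_1^m)\;\le\;
    (\nu-2)\log\card{\set{A}}+\log\bigl(n\ell^{2n}\bigr).
  \end{equation*}
  Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Mixtures of Memoryless Processes}

Pick one of countably many densities at random, and then draw
$\{Z_k\}$ IID from it. The result is stationary. Suppose that with
probability $q>0$ the density is uniform on a set $\set{D}$. The
density of $Z_1^m$ is then at least $q\card{\set{D}}^{-m}$ on
$\set{D}^m$, so its $\alpha$-th power has integral at least
$q^\alpha\card{\set{D}}^{m(1-\alpha)}$. Thus, however small $q$ may
be,
\begin{equation}
  \label{eq:mix}
  \varliminf_{m\to\infty}\frac1m h_\alpha(Z_1^m)\ge\log\card{\set{D}},
  \quad 0<\alpha<1.
\end{equation}

\section{Proofs of Theorems~\ref{thm:big} and~\ref{thm:small}}
\label{sec:cost}

Both proofs use the bounded sets
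\begin{equation*}
  \set{S}_L=\bigl\{x\in\set{S}\colon |x|\le L,\ |r(x)|\le L\bigr\},
  \quad L\in\Naturals,
\end{equation*}
which increase to $\set{S}$.

\begin{proof}[Proof of Theorem~\ref{thm:big}]
  Put $c=h^\star(\Gamma)-\eps$, and take a density $f_1$ on $\set{S}$
  of cost at most $\Gamma$ with $h(f_1)>c$. For small $\delta>0$ the
  density $f=(1-\delta)f_1+\delta f_0$ has cost strictly below
  $\Gamma$ and, by the concavity of $h$, entropy strictly above
  $c$. Let
  \begin{equation*}
    \set{B}_n=\biggl\{x_1^n\in\set{S}^n\colon
    \sum_{i=1}^n r(x_i)\le n\Gamma,\quad
    \prod_{i=1}^n f(x_i)\le\tfrac12e^{-nc}\biggr\}.
  \end{equation*}
  Draw $X_1,X_2,\ldots$ IID from $f$, and apply the law of large
  numbers\footnote{Averages of IID random variables converge almost
    surely to the mean whenever the mean exists in $[-\infty,\infty]$
    \cite[Section~2.4]{Durrett}. A cost of $-\infty$ therefore needs
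    no separate treatment.}
  to $r(X_i)$ and to $-\log f(X_i)$. It gives
  $\Prv{X_1^n\in\set{B}_n}\to1$, so we can fix an $n$ with
  \begin{equation*}
    \tfrac12<\Prv{X_1^n\in\set{B}_n}\le\tfrac12e^{-nc}\,\card{\set{B}_n}.
  \end{equation*}
  Thus $\card{\set{B}_n}>e^{nc}$, and for large $L$ the bounded set
  $\set{A}=\set{B}_n\cap\set{S}_L^n$ still has volume larger than
  $e^{nc}$.

  By Lemma~\ref{lem:block}, the block process of $\set{A}$ has R\'enyi
  rate $\frac1n\log\card{\set{A}}>c$. Its values lie in $\set{S}_L$,
  where $r$ is bounded, and $\set{A}\subseteq\set{B}_n$ gives
  \begin{equation*}
    \E{r(Z_k)}=\E{r(Z_1)}
    =\operatorname{E}\biggl[\frac1n\sum_{i=1}^n r(Y_i)\biggr]\le\Gamma.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Since $\set{S}$ carries a density, $\card{\set{S}_L}>0$ for some
  $L$. Pick $f_0$ with probability $1-\delta$, and pick the uniform
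  density on $\set{S}_{L+j}$ with probability $\delta2^{-j}$ for
  $j=1,2,\ldots$ Then draw $\{Z_k\}$ IID from the chosen density. For
  small $\delta>0$,
  \begin{equation*}
    \E{r(Z_k)}\le(1-\delta)\Gamma_0+\delta\sum_{j\ge1}2^{-j}(L+j)
    =(1-\delta)\Gamma_0+\delta(L+2)\le\Gamma.
  \end{equation*}
  By \eqref{eq:mix}, the lower limit of $\frac1m h_\alpha(Z_1^m)$ is
  at least $\sup_j\log\card{\set{S}_{L+j}}=\log\card{\set{S}}$. By
  \eqref{eq:sandwich}, no term of this sequence exceeds
  $\log\card{\set{S}}$.
\end{proof}

\section{Proofs of Proposition~\ref{prop:white} and
  Theorem~\ref{thm:burg}}
\label{sec:burg}

We use the change-of-variables formula
$h_\alpha(\mathsf B\mathbf X)=h_\alpha(\mathbf X)+\log\lvert\det\mathsf B\rvert$
for invertible matrices $\mathsf B$.

\begin{proof}[Proof of Proposition~\ref{prop:white}]
  By scaling we may take $\sigma=1$.

  For Part~1, let $\set{A}$ be the centered ball of radius
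  $\sqrt{n+2}$ in $\Reals^n$, with $n=2d$. A uniform point of
  $\set{A}$ has expected squared norm $n$. By symmetry its coordinates
  are centered, uncorrelated, and of unit variance. The components of
  the block process have these properties given $T$, and hence also
  unconditionally. By Lemma~\ref{lem:block} its rate is
  \begin{equation*}
    \frac1n\log\card{\set{A}}
    =\frac1{2d}\log\frac{\pi^d(2d+2)^d}{d!},
  \end{equation*}
  which tends to $\frac12\log(2\pi e)$ because $d/(d!)^{1/d}\to e$.

  For Part~2, pick $j\ge1$ with probability $2^{-j}$, and then draw
  the components IID and uniformly from the centered interval of
  length $\sqrt{6j}$. This SP is white, with variance
  $\sum_j2^{-j}j/2=1$. By \eqref{eq:mix} its rate is $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:burg}]
  The Gram-Schmidt procedure turns $G=(G_1,G_2,\ldots)$ into an
  orthonormal sequence $N=\Lambda G$. The matrix $\Lambda$ is lower
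  triangular with positive diagonal, so it has a lower triangular
  inverse. For $i>p$ its $i$-th row is given by \eqref{eq:AR}, and the
  diagonal entry is $1/\sigma$. Consequently, any two SPs related by
  $Y=\Lambda X$ satisfy
  \begin{equation}
    \label{eq:jacobian}
    h_\alpha(X_1^m)=h_\alpha(Y_1^m)+m\log\sigma+C, \quad m>p,
  \end{equation}
  where the constant $C$ depends only on $\Lambda$.

  If $Y$ is white of unit variance, then $X=\Lambda^{-1}Y$ has the
  same second moments as $G=\Lambda^{-1}N$ and hence satisfies
  \eqref{eq:burg}. By \eqref{eq:jacobian} and
  Proposition~\ref{prop:white}, its rate can be made $+\infty$ for
  $\alpha<1$, and larger than $\frac12\log(2\pi e\sigma^2)-\eps$ for
  $\alpha>1$.

  Conversely, let $X$ satisfy \eqref{eq:burg}, and let $\alpha>1$.
  Each component of $Y=\Lambda X$ involves at most $p+1$ consecutive
  components of $X$, so $\E{Y_i^2}=\E{N_i^2}=1$. For $\set{S}=\Reals$
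  and $r(x)=x^2$ we have $h^\star(1)=\frac12\log(2\pi e)$, so
  \eqref{eq:converse} gives $h_\alpha(Y_1^m)\le\frac m2\log(2\pi e)$.
  By \eqref{eq:jacobian}, the rate of $X$ is at most
  $\frac12\log(2\pi e\sigma^2)$.
\end{proof}

\section{Discussion}

\subsection{On Theorem~\ref{thm:big}}

The estimate $\card{\set{B}_n}>e^{nc}$ is the textbook lower bound on
the volume of a typical set \cite[Theorem~8.2.2]{CT}. What needs care
is the passage to a stationary SP. A window cuts through a block at
each end, and a marginal of the uniform density on an unbounded set
can have R\'enyi entropy $-\infty$. In \cite{BL} this is ruled out by
approximating $h^\star$ with bounded densities (Proposition~10 and
Lemmas~13 and~14 there) and by dominating the marginals of the typical
set (Proposition~9 and Lemma~11). The pieces are then assembled with
two mixture inequalities (Lemmas~7 and~8 and Proposition~12).

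Here Lemma~\ref{lem:block} and the intersection with $\set{S}_L^n$
replace all eight of these statements. The intersection cannot violate
the cost constraint, because that constraint holds at every point of
$\set{B}_n$. Nor is any bound on $L$ needed, because $n$ and $L$ stay
fixed while the window grows.

\subsection{On Theorem~\ref{thm:small}}

The mixture that attains $\log\card{\set{S}}$ is in general not
ergodic. The processes that approach this value in \cite{BL} are
ergodic, although this is not part of the statement there. Our proof
uses \eqref{eq:hyp} only to supply one density on $\set{S}$ of cost
below $\Gamma$. It also explains why the cost does not appear in the
answer: a component contributes to the cost in proportion to its
probability, whereas the bound \eqref{eq:mix} does not depend on that
probability.

\end{document}
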